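# A barrier-free proof of the Dirichlet heat kernel estimates for $\Delta^{\alpha/2}+a^\beta\Delta^{\beta/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Chen–Kim–Song estimates for the Dirichlet heat kernel of $\Delta^{\alpha/2}+a^\beta\Delta^{\beta/2}$ in $C^{1,1}$ open sets, uniformly in $a$. The boundary exponent $\alpha/2$ comes from the symmetry of the Green operator and a telescoping sum over concentric balls. The proof uses no barrier, no fluctuation theory and no Harnack inequality. The same argument gives a lower bound for mean exit times conjectured by Bogdan, Grzywny and Ryznar.

## 1. Introduction

Let $d\ge1$, $0<\beta<\alpha<2$, $a\ge0$ and $b=a^\beta$. Let $X$ be the Lévy process in $\mathbb R^d$ with characteristic exponent $|\xi|^\alpha+b|\xi|^\beta$. Its generator is $\Delta^{\alpha/2}+a^\beta\Delta^{\beta/2}$, and its Lévy density is
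$$\nu(z)=\kappa_\alpha|z|^{-d-\alpha}+b\,\kappa_\beta|z|^{-d-\beta},$$
where $\kappa_\alpha,\kappa_\beta>0$ are the usual normalizing constants. For an open set $D$, let $p_D(t,x,y)$ be the transition density of $X$ killed on leaving $D$, and let $\delta_D(x)=\operatorname{dist}(x,D^c)$.

Every $C^{1,1}$ open set in the sense of [6] satisfies the *ball condition* with some radius $r_0>0$ (see [1]). This means that each $z\in\partial D$ lies on the boundaries of two open balls of radius $r_0$, one contained in $D$ and one in $D^c$. The condition then holds with every smaller radius. It is the only property of $D$ we use, so $D$ may be unbounded or disconnected.

**Theorem** (Chen–Kim–Song [6, Theorem 1.1]). *Let $D$ satisfy the ball condition with radius $r_0$. Let $M,T>0$, $a\in[0,M]$ and $x,y\in D$.*

*(i) For $0<t\le T$,*
$$p_D(t,x,y)\asymp\Big(1\wedge\frac{\delta_D(x)^{\alpha/2}}{\sqrt t}\Big)\Big(1\wedge\frac{\delta_D(y)^{\alpha/2}}{\sqrt t}\Big)\Big(t^{-d/\alpha}\wedge\Big(\frac t{|x-y|^{d+\alpha}}+\frac{a^\beta t}{|x-y|^{d+\beta}}\Big)\Big).$$

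*(ii) If $D$ is bounded, then for $t\ge T$,*
$$p_D(t,x,y)\asymp e^{-\lambda_1t}\,\delta_D(x)^{\alpha/2}\,\delta_D(y)^{\alpha/2},$$
*where $\lambda_1>0$ is the smallest eigenvalue of $-(\Delta^{\alpha/2}+a^\beta\Delta^{\beta/2})|_D$.*

*The comparison constants depend only on $d,\alpha,\beta,M,T,r_0$, and in (ii) also on $\operatorname{diam}D$.*

### Previous proofs

The original proof [6] constructs barriers for a truncated process by singular integral estimates near a sphere. It also uses:

- two-sided bounds for the free kernel and the parabolic Harnack inequality;
- the corresponding theorem for $\Delta^{\alpha/2}$ and a comparison with subordinate killed processes;
- intrinsic ultracontractivity and continuity of eigenvalues.

The most economical later proof I know is that of Bogdan, Grzywny and Ryznar [4], for unimodal Lévy processes with weak scaling. Its boundary estimates come from [5]. There, barriers are built from the renewal function $V$ of the ladder-height process, and curvature is controlled by a Harnack-type condition on $V'$.

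Other approaches factorize the kernel and then estimate survival probabilities by test functions [7, 8], or develop boundary regularity theory [14]; see also [11] for the elliptic theory. These works treat more general operators or domains than we do. They obtain the boundary rate from a one-dimensional profile, which must then be transferred to a curved boundary.

### What is new

The theorem is known, and the contribution is its proof. There are two new steps.

1. **The boundary rate (Lemmas 2 and 3).** Let $q$ be the discounted mean exit time from a point at distance $\delta$ from a sphere. Moving the sphere by about $\delta$ changes the integral of the mean exit time by about $q^2\delta^{1-\alpha}$. The square appears because the Green operator is symmetric. About $1/\delta$ such moves produce a change of order one, so $q^2\asymp\delta^\alpha$. We need one inequality on each side of the sphere, and each has a short proof. The argument is a finite-difference analogue of Hadamard's variational formula (see [10] for the fractional case), but that formula is not used.

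2. **The lower bound (Lemma 5).** Forcing two jumps of an independent compound Poisson component treats all positions of $x$ and $y$ at once. No interior or free lower bound is needed.

Lemma 1 and the decomposition in Lemma 4 are standard; see [5, Lemma 2.1] and [4, §1.3]. We include their proofs. Part (ii) follows from (i) by taking an operator norm. Section 6 proves the conjecture from [5] mentioned in the abstract.

## 2. Preliminaries

Write $B_s=B(0,s)$, with $B_0=\emptyset$. Integrals with no indicated domain are over $\mathbb R^d$.

Let $Y$ be a symmetric pure-jump Lévy process with Lévy density $j$. For open $U$, put $\tau_U=\inf\{t\ge0:Y_t\notin U\}$. Besides the strong Markov property, we use the following classical facts.

**(S) Symmetry** [2, Chapter II]. The operators $f\mapsto\mathbb E_\cdot[f(Y_t);t<\tau_U]$ are symmetric with respect to Lebesgue measure.

**(D) Dynkin's formula.** If $f$ is smooth and constant outside a compact set, then
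$$\mathbb E_x[e^{-\tau_U}f(Y_{\tau_U})]=f(x)+\mathbb E_x\int_0^{\tau_U}e^{-t}(Lf-f)(Y_t)\,dt,$$
where $Lf(x)=\frac12\int\big(f(x+z)+f(x-z)-2f(x)\big)j(z)\,dz$.

**(IW) The Ikeda–Watanabe formula** [12]. If $\Phi(t,w)\ge0$ vanishes for $w\in\overline U$, then
$$\mathbb E_x[\Phi(\tau_U,Y_{\tau_U});\tau_U<\infty]=\mathbb E_x\int_0^{\tau_U}\!\!\int\Phi(t,w)\,j(w-Y_t)\,dw\,dt,\qquad x\in U.$$

**(BG) The stable density** [3]. The isotropic $\gamma$-stable density, $0<\gamma<2$, is at most $C(d,\gamma)\,(t^{-d/\gamma}\wedge t|z|^{-d-\gamma})$ at time $t$.

Let $p_t$ be the density of $X_t-X_0$. As usual, $p_D$ is defined on $D\times D$ by Hunt's formula and is zero elsewhere (see [9, Chapter 2] and [4, §1.3]). It is symmetric, is continuous in $y\in D$, is at most $p_t(y-x)$, and satisfies the Chapman–Kolmogorov equation. We write $P^D_t$ for the operator with kernel $p_D(t,\cdot,\cdot)$.

**Convention.** In Sections 3 and 4 we fix $b_0>0$ and $r\in(0,1]$, and assume $b\le b_0$. The constants in $\lesssim$ and $\gtrsim$ depend only on $d,\alpha,\beta,b_0,r$.

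## 3. The boundary rate

In this section $Y$ has a radial Lévy density $j\le\nu$. For bounded Borel $f$, put
$$G_Uf(x)=\mathbb E_x\int_0^{\tau_U}e^{-t}f(Y_t)\,dt,\qquad H_Uf(x)=\mathbb E_x[e^{-\tau_U}f(Y_{\tau_U})],\qquad u_U=G_U1=1-H_U1.$$
The function $u_U$ vanishes off $U$, increases with $U$, and satisfies
$$u_U(x)\le\mathbb E_x[\tau_U\wedge1]\le2u_U(x).\tag{1}$$
For $U\subset V$ and $f\ge0$, the strong Markov property gives
$$H_UG_Vf=G_Vf-G_Uf\le G_Vf,\qquad\text{in particular}\qquad H_Uu_V=u_V-u_U.\tag{2}$$
By (S), for every Borel set $S$,
$$\int G_V\mathbf 1_S=\int_Su_V.\tag{3}$$
Finally, if $f\le g$ on $U^c$, then $H_Uf\le H_Ug$ everywhere.

Put $m(\rho)=u_{B_\rho}(0)$.

**Lemma 1.** *For $0<\rho\le1$, open $U$ and $x\in U$,*
$$\mathbb E_x\big[e^{-\tau_U};\,|Y_{\tau_U}-x|\ge\rho\big]\lesssim\rho^{-\alpha}u_U(x),\qquad\text{and}\qquad m(\rho)\gtrsim\rho^\alpha.$$

*Proof.* Fix a smooth $\chi:\mathbb R^d\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ off $B_1$. Let $f=\chi((\cdot-x)/\rho)$. Then
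$$\|Lf\|_\infty\lesssim\int\big(1\wedge|z|^2\rho^{-2}\big)\nu(z)\,dz\lesssim\rho^{-\alpha}.$$
By (D), $H_Uf(x)\lesssim\rho^{-\alpha}u_U(x)$, which gives the first claim. For $U=B_\rho$ and $x=0$, the first claim reads $1-m(\rho)\lesssim\rho^{-\alpha}m(\rho)$. This gives the second. ∎

**Lemma 2** (inside a ball). *For $x\in B_r$, we have $u_{B_r}(x)\gtrsim(r-|x|)^{\alpha/2}$.*

*Proof.* Put $\delta=r-|x|$ and $q=u_{B_r}(x)$. If $\delta>r/4$, then $q\ge m(r/4)\gtrsim1$. So assume $\delta\le r/4$, and put $\varepsilon=\delta/3$.

Given $z$ with $|z|\le|x|$, rotate about the origin so that $z$ lies on the segment $[0,x]$, and then translate it to $x$. This isometry maps $B_{|z|+\delta}$ into $B_r$. Hence
$$u_{B_{|z|+\delta}}(z)\le q\qquad\text{for }|z|\le r-\delta.\tag{4}$$

For $0\le s\le r/2$, let
$$U=B_s,\qquad V=B_{s+\varepsilon},\qquad W=B_{s+2\varepsilon},\qquad S=\{s-\varepsilon\le|z|<s+2\varepsilon\}.$$
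If $z\in S$, then $|z|\le r-\delta$ and $W\subset B_{|z|+\delta}$. So (4) gives $u_V\le u_W\le q$ on $S$. If $z\in V\setminus U$, then $B(z,\varepsilon)\subset S\subset W$, so $G_W\mathbf 1_S(z)\ge m(\varepsilon)$. Since $u_V=0$ off $V$, it follows that
$$m(\varepsilon)\,u_V\le q\,G_W\mathbf 1_S\qquad\text{on }U^c.$$
Apply $H_U$. By (2), we get $m(\varepsilon)(u_V-u_U)\le q\,G_W\mathbf 1_S$ everywhere. Integrating and using (3),
$$m(\varepsilon)\int\big(u_{B_{s+\varepsilon}}-u_{B_s}\big)\le q\int_Su_W\le q^2|S|.$$

Sum over $s=0,\varepsilon,2\varepsilon,\dots$ in $[0,r/2]$. The left side telescopes. The shells $S$ lie in $B_r$ and cover each point at most three times. Thus
$$m(\varepsilon)\int u_{B_{r/2}}\le3q^2|B_r|.$$
Since $u_{B_{r/2}}\ge m(r/4)$ on $B_{r/4}$, we obtain
$$q^2\ge\frac{m(\delta/3)\,m(r/4)}{3\cdot4^d}.\tag{5}$$
By Lemma 1, $q^2\gtrsim\delta^\alpha$. ∎

**Lemma 3** (outside a ball). *Let $Y=X$ and $\Omega_s=\{|z|>s\}$. For $x\in\Omega_r$, we have $u_{\Omega_r}(x)\lesssim(|x|-r)^{\alpha/2}$.*

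*Proof.* Put $\delta=|x|-r$ and $q=u_{\Omega_r}(x)$. Since $q\le1$, we may assume $\delta\le r/4$. For $\delta<|z|\le|x|$, the isometry used for (4) maps $\overline{B}_{|z|-\delta}$ into $\overline B_r$. Hence
$$u_{\Omega_{|z|-\delta}}(z)\ge q\qquad\text{for }\delta<|z|\le r+\delta.\tag{6}$$

For $r/4\le s\le r/2$, let
$$V=\Omega_s,\qquad S=\{s+\delta\le|z|\le s+2\delta\},\qquad U=V\setminus S,\qquad g=G_V\mathbf 1_S.$$
By (6), $u_V\ge q$ on $S$.

For $z\in S$, the set $B_s\cap B(z,4\delta)$ contains a ball of radius $\delta$, so $\int_{B_s}\nu(w-z)\,dw\gtrsim\delta^{-\alpha}$. Apply (IW) in $V$ with $\Phi(t,w)=e^{-t}\mathbf 1_{B_s}(w)$. Its left side is at most $1$, so $g\lesssim\delta^\alpha$. Since $g=0$ off $V$, it follows that
$$q\,g\lesssim\delta^\alpha u_V\qquad\text{on }U^c=S\cup V^c.$$
Apply $H_U$ and use (2). We have $H_Ug=g$ because $G_U\mathbf 1_S=0$. We also have $U\supset\Omega_{s+2\delta}$. Therefore, everywhere,
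$$q\,g\lesssim\delta^\alpha(u_V-u_U)\le\delta^\alpha\big(u_{\Omega_s}-u_{\Omega_{s+2\delta}}\big).$$
Integrating and using (3),
$$q^2|S|\le q\int_Su_V=q\int g\lesssim\delta^\alpha\int\big(u_{\Omega_s}-u_{\Omega_{s+2\delta}}\big).$$

Sum over $s=r/4,\ r/4+2\delta,\dots$ in $[r/4,r/2]$. There are at least $r/(8\delta)$ terms, each with $|S|\gtrsim\delta$. The right side telescopes, and $s+2\delta\le r$ throughout. Thus
$$q^2\lesssim\delta^\alpha\int(1-u_{\Omega_r})=\delta^\alpha\int H_{\Omega_r}1.$$

To bound the last integral, note that $m(r)\le G_{\mathbb R^d}\mathbf 1_{B_{2r}}$ on $\overline B_r=\Omega_r^c$. By (2), $m(r)H_{\Omega_r}1\le G_{\mathbb R^d}\mathbf 1_{B_{2r}}$ everywhere. By (3) and Lemma 1, $\int H_{\Omega_r}1\le|B_{2r}|/m(r)\lesssim1$. ∎

## 4. The heat kernel at time 2

Put $F=1\wedge\nu$, with $F(0)=1$. The formula for $\nu$ gives
$$\|F\|_1\lesssim1,\qquad\text{and}\qquad F(w)\lesssim F(z)\ \text{ whenever }|z|\le4|w|+4.\tag{7}$$
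In particular, $F(z)\gtrsim1$ for $|z|\le4$.

For nonnegative $f$ and $g$,
$$f*g(z)\le\|f\|_1\sup_{|w|\ge|z|/2}g(w)+\|g\|_1\sup_{|w|\ge|z|/2}f(w).$$
Apply this to $F*F$, and to $p_t$, which is the convolution of the $\alpha$-stable law at time $t$ with the $\beta$-stable law at time $bt$. Convolution with a probability measure does not increase the supremum. So (7) and (BG) give
$$F*F\lesssim F,\qquad p_t(z)\lesssim t^{-d/\alpha}\wedge t\nu(z).\tag{8}$$

**Lemma 4.** *Let $D$ be any open set, and let $u_D$ refer to the process $X$. Then*
$$p_D(2,x,y)\lesssim u_D(x)\,u_D(y)\,F(x-y),\qquad x,y\in D.$$

*Proof.* By symmetry, the Chapman–Kolmogorov equation and $F*F\lesssim F$, it suffices to prove
$$p_D(1,x,y)\lesssim u_D(x)F(x-y).$$
Let $R=|x-y|$. If $R\le4$, then $F(x-y)\gtrsim1$, and (8) and (1) give
$$p_D(1,x,y)\le\|p_{1/2}\|_\infty\,\mathbb P_x(\tau_D>1/2)\lesssim u_D(x).$$

Now let $R>4$, so that $\nu(x-y)\lesssim F(x-y)$. Put $U=D\cap B(x,1)$, $\tau=\tau_U$ and $K=B(y,R/2)$. Since $y\notin\overline U$, the strong Markov property gives
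$$p_D(1,x,y)=\mathbb E_x\big[p_D(1-\tau,X_\tau,y);\ \tau<1,\ X_\tau\in D\big].$$

If $X_\tau\in D\setminus K$, then $|X_\tau-x|\ge1$, and the integrand is $\lesssim\nu(x-y)$ by (8). By Lemma 1 with $\rho=1$, this event contributes $\lesssim\nu(x-y)u_U(x)$.

By (IW), the event $X_\tau\in K$ contributes
$$\mathbb E_x\int_0^{\tau\wedge1}\!\!\int_K\nu(w-X_t)\,p_D(1-t,w,y)\,dw\,dt\lesssim\nu(x-y)\,\mathbb E_x[\tau\wedge1].$$
Here we used $|w-X_t|\ge R/4$ and $\int p_D(1-t,w,y)\,dw\le1$. We conclude by (1) and $u_U\le u_D$. ∎

The next lemma modifies the usual one-jump lower bound [4, §1.3], which requires two disjoint sets.

**Lemma 5.** *Let $D$ be open, and let $A,A'\subset D$ be open balls of radius $r$, possibly overlapping. Then*
$$p_D(2,x,y)\gtrsim\delta_A(x)^{\alpha/2}\,\delta_{A'}(y)^{\alpha/2}\,F(x-y),\qquad x\in A,\ y\in A'.$$

*Proof.* Write $X=Y+Z$, where $Y$ has Lévy density $\nu-F$ and $Z$ is an independent compound Poisson process with Lévy density $F$. Let $Q^U_t$ be the semigroup of $Y$ killed on leaving $U$. Lemma 2 applies to $Y$. Together with (1), it gives
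$$\int_0^1Q^A_s1\,ds\gtrsim\delta_A^{\alpha/2},\qquad\int_0^1Q^{A'}_t1\,dt\gtrsim\delta_{A'}^{\alpha/2}.\tag{9}$$

We first show that the nonincreasing function $\theta(t)=|A|^{-1}\int Q^A_t1\le1$ satisfies $\theta(2)\gtrsim1$. By (9), $\int_0^1\theta\ge2c$ for a constant $c>0$. Choose $n$ with $2^{-n}\le c$; then $\theta(2^{-n})\ge c$. By (S) and the Cauchy–Schwarz inequality,
$$\theta(2t)=|A|^{-1}\int(Q^A_t1)^2\ge\theta(t)^2.$$
Applying this $n+1$ times gives $\theta(2)\gtrsim1$.

Let $f\ge0$, and let $J$ denote convolution with $F$. Keep only the paths on which $Z$ jumps exactly twice in $[0,2]$, at times $s\in(0,1)$ and $2-t\in(1,2)$, and on which $X$ stays in $A$ before the second jump and in $A'$ from then until time $2$. Conditioning on the times and sizes of these jumps gives
$$P^D_2f(x)\ge e^{-2\|F\|_1}\int_0^1\!\!\int_0^1Q^A_s\,J\,Q^A_{2-s-t}\,J\,Q^{A'}_tf(x)\,ds\,dt.\tag{10}$$

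For $z\in A$ and $w\in A'$, we have $|z-w|\le|x-y|+4$, so $F(z-w)\gtrsim F(x-y)$ by (7). For $z,w\in A$, we have $F(z-w)\gtrsim1$. Hence, using (S), the following hold on $A$:
$$JQ^{A'}_tf\gtrsim F(x-y)\int f\,Q^{A'}_t1,\qquad JQ^A_{2-s-t}1\gtrsim|A|\,\theta(2)\gtrsim1.$$
So the integrand in (10) is $\gtrsim F(x-y)\,Q^A_s1(x)\int f\,Q^{A'}_t1$. By (9),
$$P^D_2f(x)\gtrsim F(x-y)\,\delta_A(x)^{\alpha/2}\int f\,\delta_{A'}^{\alpha/2}.$$
Let $f$ run through an approximate identity at $y$, and use the continuity of $p_D(2,x,\cdot)$. ∎

## 5. Proof of the theorem

**Time 2.** Suppose that $b\le b_0$ and that $D$ satisfies the ball condition with radius $r\le1$. We claim that each $x\in D$ lies in a ball $A\subset D$ of radius $r$ such that
$$u_D(x)\lesssim1\wedge\delta_D(x)^{\alpha/2}\lesssim\delta_A(x)^{\alpha/2}.$$

If $\delta_D(x)\ge r$, take $A=B(x,r)$ and use $u_D\le1$. Otherwise, let $z\in\partial D$ be a point nearest to $x$, and let $A$ and $A^*$ be the inner and outer balls at $z$. Both $A$ and $B(x,\delta_D(x))$ are externally tangent to $A^*$ at $z$. Hence
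$$\delta_A(x)=\delta_D(x)=\operatorname{dist}(x,A^*).$$
Since $D\subset(\overline{A^*})^c$, the claim follows from Lemma 3.

Lemmas 4 and 5 now give
$$p_D(2,x,y)\asymp\big(1\wedge\delta_D(x)^{\alpha/2}\big)\big(1\wedge\delta_D(y)^{\alpha/2}\big)\big(1\wedge\nu(x-y)\big),\tag{11}$$
with constants depending only on $d,\alpha,\beta,b_0,r$.

**Part (i).** We now show the dependence on $b$ by a superscript. Let $t\le T$ and $\ell=(t/2)^{1/\alpha}$. The process $(\ell^{-1}X_{\ell^\alpha s})_{s\ge0}$ has exponent $|\xi|^\alpha+b'|\xi|^\beta$, where $b'=b\,\ell^{\alpha-\beta}$. Therefore
$$p^b_D(t,x,y)=\ell^{-d}\,p^{b'}_{D/\ell}(2,x/\ell,y/\ell).$$
Estimate (11) applies to the right side with
$$b_0=M^\beta(T/2)^{1-\beta/\alpha},\qquad r=1\wedge r_0(T/2)^{-1/\alpha}.$$
These do not depend on $a$ or $t$. Moreover,
$$\delta_{D/\ell}(x/\ell)^{\alpha/2}=\frac{\delta_D(x)^{\alpha/2}}{\sqrt{t/2}},\qquad\ell^{-d}\big(1\wedge\nu^{b'}(z/\ell)\big)=(t/2)^{-d/\alpha}\wedge\tfrac t2\,\nu^b(z).$$
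This proves (i).

**Part (ii).** Let $D$ be bounded. The operators $P^D_t$ are self-adjoint and Hilbert–Schmidt on $L^2(D)$, so $\|P^D_t\|=e^{-\lambda_1t}$. Also $\|P^D_t\|\le|D|\,\|p_t\|_\infty\to0$ as $t\to\infty$, so $\lambda_1>0$.

Put $\varphi=\delta_D^{\alpha/2}$. By (i), $p_D(T/3,x,y)\asymp\varphi(x)\varphi(y)$, uniformly in $a\in[0,M]$. For $t\ge T$, the identity $P^D_t=P^D_{T/3}\,P^D_{t-2T/3}\,P^D_{T/3}$ then gives
$$p_D(t,x,y)\asymp k(t)\,\varphi(x)\varphi(y),\qquad\text{where }k(t)=\int\varphi\,P^D_{t-2T/3}\varphi.$$
The constants do not depend on $t$ or $a$.

Comparable nonnegative kernels have comparable operator norms, so $e^{-\lambda_1t}\asymp k(t)\|\varphi\|_2^2$. Finally, $\|\varphi\|_2\asymp1$, because $D$ is bounded and contains a ball of radius $r_0$. Thus $k(t)\asymp e^{-\lambda_1t}$, which proves (ii). ∎

## 6. A by-product

This section is not needed for the theorem. Let $Y$ be any nonconstant isotropic Lévy process, with Gaussian part $\sigma^2\Delta$ and Lévy measure $\mu$. Put
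$$h(\rho)=\frac{\sigma^2d}{\rho^2}+\int\Big(1\wedge\frac{|z|^2}{\rho^2}\Big)\mu(dz).$$
Pruitt's estimate [13] states that $\mathbb E_0\tau_{B_\rho}\asymp1/h(\rho)$, with constants depending only on $d$.

The bound below was proved in [5] for unimodal processes satisfying the Harnack-type condition (H), with a constant depending on the process and on $r$. The introduction of [5] conjectures that it holds for isotropic processes with a constant depending only on $d$. I do not know of an earlier proof.

**Corollary.** *There is $c(d)>0$ such that, for all $r>0$ and $x\in B_r$,*
$$\mathbb E_x\tau_{B_r}\ge\frac{c(d)}{\sqrt{h(r)\,h(r-|x|)}}.$$

*Proof.* Remove the discount factors from the definitions of $G_U$ and $H_U$, so that $u_U(x)=G_U1(x)=\mathbb E_x\tau_U$. For balls $U$, this function is bounded by Pruitt's estimate. Identities (2) and (3) still hold for balls, since (S) holds for every symmetric Lévy process.

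The proof of (5) used only these identities, domain monotonicity and invariance under isometries. So (5) holds for every $r>0$ when $\delta=r-|x|\le r/4$, now with $m(\rho)\asymp1/h(\rho)$. Since $h(\rho/k)\le k^2h(\rho)$ for $k\ge1$, the claim follows in this case.

If $\delta>r/4$, use $\mathbb E_x\tau_{B_r}\ge m(r/4)\ge c(d)/h(r)$ and $h(\delta)\ge h(r)$. ∎
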